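# Sharp conditions for the sum and max-sum tests of cross-sectional dependence in panel data

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a panel with $N$ units and $T$ periods, Feng, Jiang, Liu and Xiong proved the central limit theorem that Pesaran conjectured for the Breusch–Pagan statistic. They assumed normal errors and $N=o(T^2)$, and asked whether normality can be dropped and what happens in other regimes. We answer both questions for errors with finite variance and arbitrary non-random regressors. Whenever $N,T\to\infty$, the centred statistic has exactly the same limit laws as an explicit sum of independent variables. This gives necessary and sufficient conditions for Pesaran's conjecture. Four moments suffice when $N=o(T^2)$, and that range cannot be enlarged even for normal errors. After exact standardization, asymptotic normality holds in all regimes and for all regressors if and only if the squared error is in the domain of attraction of the normal law. Finally, asymptotic normality of the centred sum implies its asymptotic independence from the largest residual correlation, with no further condition.

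**Keywords:** panel data, cross-sectional dependence, self-normalization, asymptotic normality, asymptotic independence, max-sum test.

## 1. Introduction

Consider the panel regression
$$y_{it}=x_{it}'\beta_i+\epsilon_{it},\qquad 1\le i\le N,\quad 1\le t\le T,$$
with $x_{it}\in\mathbb R^p$. The problem is to test whether the errors of different units are independent. Let $\hat\rho_{ij}$ be the correlation between the least squares residuals of units $i$ and $j$. Breusch and Pagan [2] introduced the statistic $S_N=T\sum_{i<j}\hat\rho_{ij}^2$. Pesaran [18] and Pesaran, Ullah and Yamagata [19] proposed normal approximations to it for large panels.

Feng, Jiang, Liu and Xiong [6] proved two such approximations for normal errors and $N=o(T^2)$. Under the same assumptions they showed that $S_N$ is asymptotically independent of $L_N=\max_{i<j}|\hat\rho_{ij}|$, which justifies their max-sum test. Their first concluding remark asks whether normality is needed, whether the growth condition can be relaxed, and how $S_N$ behaves outside it.

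For non-normal errors, Li and Yao [15] and Huang, Li and Yao [11] obtained central limit theorems when $N/T\to c\in(0,\infty)$. They require at least six moments and regularity conditions on the regressors.

More is known when there are no regressors, or only an intercept, so that $S_N$ is Schott's statistic [20]. For uniformly distributed directions, no relation between $N$ and $T$ is needed [17]. For $N\asymp T$, Li, Pan, Xie and Zhou [13] identified $x^3P(|\epsilon_{11}|>x)\to0$ as the sharp tail condition. Chen, Pan and Wang [4] treated regularly varying tails of every index $\alpha>0$, with lower bounds on $N$ when $\alpha\le5$. Heiny, Hu and Seo [10] found non-Gaussian limits at a critical dimension when $\alpha<3$, and non-universal normal limits beyond it.

Asymptotic independence of a sum and a maximum has also been studied in [14, 22]. Shi [21] gives a general form of the inclusion–exclusion argument of [6], which needs control of the binomial moments of the number of exceedances. A related result for Gaussian and Poisson limits on Poisson space is in [1].

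In this paper we allow arbitrary unit-specific regressors, assume no regular variation or symmetry, and put no restriction on the growth of $N$ and $T$.

## 2. The tests

### 2.1. Problem description

The number $p\ge0$ is fixed and $m=T-p$. Let $A_i$ be the orthogonal projection onto the columns of the non-random $T\times p$ matrix $\mathbf x_i=(x_{i1},\dots,x_{iT})'$, which has rank $p$. Put $P_i=I_T-A_i$. A *design* is any choice of these matrices, and it may change with $(N,T)$. Limits are taken along an arbitrary sequence of pairs with $N\to\infty$ and $T\to\infty$.

We work under the null hypothesis, in one of two forms.

**(A)** $\epsilon_{it}=\sigma_i\xi_{it}$ with $\sigma_i>0$, and all $\xi_{it}$ are independent. For each $i$ they have a common continuous law with mean 0 and variance 1. The family $\{\xi_{i1}^2:i\ge1\}$ is uniformly integrable.

**(A0)** Condition (A) holds, and all $\xi_{it}$ have the law of a single variable $\xi$.

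Condition (A) is the standing assumption of [6] together with uniform integrability, which is automatic for a single law.

### 2.2. Test statistics

Write $\xi_i=(\xi_{i1},\dots,\xi_{iT})'$ and
$$u_i=\frac{P_i\xi_i}{\|P_i\xi_i\|},\qquad v_i=\frac{\xi_i}{\|\xi_i\|},$$
so that $\hat\rho_{ij}=u_i'u_j$. The two statements proved in [6] for normal errors and $N=o(T^2)$ are
$$\frac{S_N-\mu_N}{N}\Rightarrow N(0,1),\qquad \mu_N=\frac T{m^2}\sum_{i<j}\operatorname{tr}(P_iP_j),\tag{1}$$
and $Q_N\Rightarrow N(0,1)$, where
$$Q_N=\sqrt{\frac2{N(N-1)}}\sum_{i<j}\frac{m\hat\rho_{ij}^2-\operatorname{tr}(P_iP_j)/m}{\nu_{ij}}.$$
Here $\nu_{ij}^2$ is the variance of $m\hat\rho_{ij}^2$ under normal errors.

With $F(y)=\exp(-e^{-y/2}/\sqrt{8\pi})$, the max-sum statistic is
$$C_N=\min\Big\{1-\Phi\Big(\frac{S_N-\mu_N}N\Big),\ 1-F(TL_N^2-4\log N+\log\log N)\Big\}.$$

### 2.3. Contributions

Theorem 1 reduces the limit theory of $S_N$ to that of independent sums. Theorems 2 and 3 deduce necessary and sufficient conditions for asymptotic normality. Theorem 4 weakens the moment condition for the max test, and Theorem 5 proves asymptotic independence.

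Several tools have earlier sources. Exposing one unit at a time is the martingale method of [9] and [6]. That U-statistics with varying kernels can have the infinitely divisible limits of independent sums goes back to Jammalamadaka and Janson [12]. The integral formula in Lemma 2 is standard for self-normalized sums [7]. Lemma 9 starts from a resampling formula for covariances of the kind used by Chatterjee [3].

## 3. Theoretical results

### 3.1. Limit laws for the sum test

Put $\Sigma_i=Eu_iu_i'$ and
$$g_i=T\sum_{j\ne i}\big(u_i'\Sigma_ju_i-\operatorname{tr}\Sigma_i\Sigma_j\big),\qquad X_{ij}=T(v_i'v_j)^2 .$$
The variables $X_{ij}$ do not involve the regressors. Let $g_i^*$ and $X_{ij}^*$ be *mutually independent* variables with the laws of $g_i$ and $X_{ij}$, and set
$$S_N^*=\sum_ig_i^*+\sum_{i<j}(X_{ij}^*-EX_{ij}).$$

**Theorem 1.** *Assume (A). For every design, every sequence $b_N>0$ and every probability law $\nu$,*
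$$(S_N-ES_N)/b_N\Rightarrow\nu\quad\text{if and only if}\quad S_N^*/b_N\Rightarrow\nu .$$

To state the conditions for (1), define $\psi_N(x)=\min(x^2,N|x|)$ and
$$\eta_i=\min(\xi_{i1}^2/T,1),\qquad q_i=E\eta_i^2,$$
$$\Gamma_N=\sum_{i=1}^Nq_i,\qquad \Lambda_N=\binom N2^{-1}\sum_{i<j}T\,E\psi_N(T\eta_i\eta_j).$$
These depend only on $N$, $T$ and the error laws. Write $q=\max_iq_i$. Under (A0), $\Gamma_N=Nq$ and $\Lambda_N\le T^3q^2$, with equality when $N\ge T$.

**Theorem 2.** *Assume (A).*

(i) *For a given design, (1) holds if and only if*
$$\Lambda_N\to0,\qquad ES_N-\mu_N=o(N),\qquad \sum_iEg_i^2=o(N^2).$$

(ii) *If $\Lambda_N\to0$ and $\Gamma_N\to0$, then (1) holds and $Q_N\Rightarrow N(0,1)$ for every design.*

(iii) *Under (A0) with $p\ge1$, (1) holds for every design if and only if $\Lambda_N\to0$ and $\Gamma_N\to0$.*

**Corollary 1.** *Assume (A0) and $E|\xi|^\alpha<\infty$. Then (1) holds and $Q_N\Rightarrow N(0,1)$ for every design in the following ranges.*

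| Moment | Range |
|---|---|
| $2<\alpha<3$ | $N=O(T^{(\alpha-2)/(4-\alpha)})$ |
| $3\le\alpha<4$ | $N=O(T^{\alpha/2})$ |
| $\alpha=4$ | $N=o(T^2)$ |

*For $p\ge1$, none of these exponents can be increased in (1). Moreover, $N=o(T^2)$ is necessary for (1) to hold for every design, whatever the law of $\xi$.*

**Remark 1.** Suppose the only regressor is an intercept. Exchangeability gives $\Sigma_i=P_i/m$, so $g_i=0$ and $ES_N=\mu_N$. Hence (1) holds if and only if $\Lambda_N\to0$. Under (A0), it holds along all sequences $(N,T)$ if and only if $T^3q^2\to0$, which is equivalent to $x^3P(|\xi|>x)\to0$. Thus, for this statistic, the tail condition of [13] is the sharp one without any restriction on $N/T$.

The next theorem covers all growth rates at once.

**Theorem 3.** *Assume (A0) and $p\ge1$. The following are equivalent.*

(a) *$\xi^2$ is in the domain of attraction of the normal law, that is,*
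$$x^2P(\xi^2>x)=o\big(E[\xi^4;\xi^2\le x]\big)\quad\text{as }x\to\infty.$$

(b) *For every sequence $(N,T)$ and every design, $(S_N-ES_N)/\sqrt{\operatorname{Var}S_N}\Rightarrow N(0,1)$.*

(c) *For every sequence $(N,T)$ and every design, there are $a_N$ and $b_N>0$ with $(S_N-a_N)/b_N\Rightarrow N(0,1)$.*

*Condition (a) holds if $E\xi^4<\infty$. It implies (b) for $p=0$ as well.*

For normal errors the standardization is explicit. For a symmetric matrix $M$, let
$$\Pi_i(M)=P_iMP_i-\frac{\operatorname{tr}(P_iM)}mP_i .$$
Matrix norms are Frobenius norms unless marked otherwise.

**Corollary 2.** *For normal errors, every design and all $N,T\to\infty$,*
$$\frac{S_N-\mu_N}{\tau_N}\Rightarrow N(0,1),\qquad \tau_N^2=N^2+\frac2{T^2}\sum_i\Big\|\Pi_i\Big(\sum_jP_j\Big)\Big\|^2 .$$

**Remark 2.** Let $p=1$. Give half of the units the regressor $e_1$ and the other half $e_2$, where the $e_t$ are the coordinate vectors. Then $\tau_N^2\sim N^2+N^3/(2T^2)$. If $N/T^2\to c$, the left side of (1) therefore converges to $N(0,1+c/2)$.

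### 3.2. The limit law for the max test

**Theorem 4.** *Assume (A0), $N\asymp T^\gamma$ for some $\gamma>0$, and*
$$x^{1+2\gamma}P\big(|\xi_{11}\xi_{21}|\ge\sqrt{x\log x}\big)\to0\quad\text{as }x\to\infty.\tag{2}$$
*Then $TL_N^2-4\log N+\log\log N\Rightarrow F$ for every design.*

For an intercept alone this is Theorem 1.2 of Liu, Lin and Shao [16], which we use. For $N\asymp T$, six moments suffice, whereas [6] assumes more than eight.

### 3.3. The limit law for the max-sum test

**Theorem 5.** *Assume (A), and suppose that $(S_N-ES_N)/b_N\Rightarrow N(0,1)$ for some $b_N>0$. Then*
$$\sup_{x,\,B}\Big|P\Big(\frac{S_N-ES_N}{b_N}\le x,\ L_N\in B\Big)-\Phi(x)P(L_N\in B)\Big|\to0,$$
*where $B$ ranges over all Borel sets.*

No limit law for $L_N$ is assumed. By Theorem 2(i), the result applies whenever (1) holds.

**Corollary 3.** *Under the assumptions of Theorem 4 with $\gamma<2$, we have $P(C_N\le w)\to2w-w^2$ for $0\le w\le1$ and every design. For normal errors the same holds whenever $\log N=o(T^{1/3})$, provided $(S_N-\mu_N)/N$ is replaced by $(S_N-\mu_N)/\tau_N$ in $C_N$.*

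## 4. Concluding remarks

1. The conditions $\Lambda_N\to0$ and $\Gamma_N\to0$ exclude different effects. The first excludes large errors occurring in two units in the same period. The second makes the bias and the linear term $\sum_ig_i$ created by the regressors negligible.

2. Outside the range of Theorem 2, the mean and variance in Theorem 3 may depend on the error law. Corollary 2 gives a usable test for normal errors. We do not construct one for an unknown law in that range.

3. We do not treat growing $p$, serial correlation or infinite variance. For infinite variance without unit-specific regressors, see [4].

## 5. Proof

Constants $C,c>0$ and $o(1)$ terms are uniform over units and designs, and $N,T$ are taken large. We write $\langle M,M'\rangle=\operatorname{tr}(MM')$ and $\psi=\psi_1$. "Uniformly integrable" is abbreviated to UI, and $Z$ is a standard normal variable.

### 5.1. The proof of Theorem 1

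#### 5.1.1. Prelude: self-normalized vectors

Uniform integrability gives
$$Tq\to0,\qquad q_i\ge cT^{-2},\qquad P(\|\xi_i\|^2<T/2)\le e^{-cT}.\tag{3}$$
For the last bound, apply Hoeffding's inequality to $\min(\xi_{it}^2,K)$ with $K$ large. Also,
$$v_{i1}^2\le2\eta_i\ \text{ if }\|\xi_i\|^2\ge T/2,\qquad v_{i1}^2\ge\eta_i/3\ \text{ if }\sum_{t\ge2}\xi_{it}^2\le2T.\tag{4}$$
The second event is independent of $\xi_{i1}$ and has probability at least $1/2$. Hence $Ev_{i1}^4\asymp q_i$.

**Lemma 1.** *Let $y_1,\dots,y_T$ be independent and centred, with laws in a family whose squares are UI. Then the squares of $\sum_ta_ty_t$ and $\sum_{s\ne t}M_{st}y_sy_t$, over all $T$, $\|a\|\le1$ and $\|M\|\le1$, form a UI family.*

*Proof.* Truncate each $y_t$ at level $K$ and recentre. This changes either form by an amount whose $L^2$ norm tends to zero uniformly as $K\to\infty$. For fixed $K$, the truncated forms have uniformly bounded fourth moments. ∎

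**Lemma 2.** *Let $M$ be symmetric with $\|M\|\le1$, and put $\Delta_i=\Sigma_i-P_i/m$. Then*

(i) *$\|Ev_iv_i'-I_T/T\|\le Cq_i$ and $\operatorname{Var}(v_i'Mv_i)\le Cq_i$;*

(ii) *$\|\Delta_i\|\le Cq_i$ and $\operatorname{Var}(u_i'Mu_i)\le Cq_i$;*

(iii) *$E\|u_iu_i'-v_iv_i'\|^2\le C/T$.*

*Proof.* (i) The diagonal entries of $Ev_iv_i'$ equal $1/T$. Let $\zeta=\xi_{i1}$ and $\varphi(s)=Ee^{-s\zeta^2}$. Since $1/x=\int_0^\infty e^{-sx}ds$, each off-diagonal entry equals
$$\theta=\int_0^\infty\big(E\zeta e^{-s\zeta^2}\big)^2\varphi(s)^{T-2}\,ds .$$
Using $E\zeta=0$ and the Cauchy–Schwarz inequality,
$$(E\zeta e^{-s\zeta^2})^2\le E(1-e^{-s\zeta^2})^2\le(1+sT)^2q_i .$$
Uniform integrability gives $\varphi(1)\le1-c$, so convexity gives $\varphi(s)\le e^{-cs}$ on $[0,1]$. The integral over $[0,1]$ is therefore at most $Cq_i/T$. The rest is at most
$$\varphi(1)^{T-2}E\frac{|\xi_{i1}\xi_{i2}|}{\xi_{i1}^2+\xi_{i2}^2}\le Ce^{-cT}.$$
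By (3), $0\le\theta\le Cq_i/T$, which proves the first bound.

Split $M=M^d+M^o$ into its diagonal and off-diagonal parts. The $v_{it}^2$ are exchangeable and sum to one, so
$$\operatorname{Var}(v_i'M^dv_i)\le\tfrac T{T-1}\operatorname{Var}(v_{i1}^2)\le Cq_i.$$
By (3),
$$E(v_i'M^ov_i)^2\le4T^{-2}E(\xi_i'M^o\xi_i)^2+e^{-cT}\le CT^{-2}\le Cq_i.$$

(ii) Put $a_i=v_i'A_iv_i$. Part (i) gives $Ea_i\le C/T$ and $Ea_i^2\le Cq_i$. The map $\Pi_i$ is an orthogonal projection, so $M^\circ=\Pi_i(M)$ has norm at most one. It also has trace zero, and
$$u_i'Mu_i=u_i'M^\circ u_i+\operatorname{tr}(P_iM)/m.$$
Since $\|P_iv_i\|^2=1-a_i$, we have the exact identity
$$u_i'M^\circ u_i=v_i'M^\circ v_i+a_i\,u_i'M^\circ u_i.\tag{5}$$
By (i), $|Ev_i'M^\circ v_i|\le Cq_i$. As $|u_i'M^\circ u_i|\le1$, identity (5) gives $E(u_i'M^\circ u_i)^2\le Cq_i$. Now take expectations in (5) and apply Cauchy–Schwarz to its last term:
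$$|\langle M,\Delta_i\rangle|=|Eu_i'M^\circ u_i|\le Cq_i .$$

(iii) We have $\|u_iu_i'-v_iv_i'\|^2=2-2(u_i'v_i)^2=2a_i$. ∎

#### 5.1.2. Intermezzo 1: removing the regressors from the degenerate part

Define
$$Y_i=u_iu_i'-\Sigma_i,\qquad \tilde Y_i=v_iv_i'-Ev_iv_i',\qquad h_{ij}=h_{ij}(\xi_i,\xi_j)=T\langle\tilde Y_i,\tilde Y_j\rangle,$$
and let
$$W=\sum_ig_i+\sum_{i<j}h_{ij}.$$

**Lemma 3.** *We have $E(S_N-ES_N-W)^2=o(N^2)$, and*
$$|g_i|\le CN,\qquad Eg_i^2\le CN^2q_i,\qquad |ES_N-\mu_N|\le CN\Gamma_N.\tag{6}$$
*The kernels $h_{ij}$ have mean zero in each variable, and satisfy the following.*

(H1) *$|h_{ij}-(X_{ij}-1)|\le CTq$, and $X_{ij}\Rightarrow Z^2$ uniformly in $i\neq j$.*

(H2) *The variables $h_{ij}(\xi_i,y)$, over all $i\ne j$, $y\ne0$ and $T$, are UI.*

(H3) *The integral operator with kernel $h_{ij}$, between the $L^2$ spaces of $\xi_i$ and $\xi_j$, has norm at most $CTq$.*

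*Proof.* Hoeffding's decomposition is
$$S_N-ES_N=\sum_ig_i+T\sum_{i<j}\langle Y_i,Y_j\rangle.$$
Write
$$\langle Y_i,Y_j\rangle-\langle\tilde Y_i,\tilde Y_j\rangle=\langle Y_i-\tilde Y_i,Y_j\rangle+\langle\tilde Y_i,Y_j-\tilde Y_j\rangle .$$
Condition on the difference in each term and use Lemma 2. This bounds the second moment by $Cq/T$. Different pairs are orthogonal, so $E(S_N-ES_N-W)^2\le CN^2Tq=o(N^2)$.

Since $\operatorname{tr}Y_i=0$,
$$g_i=\langle Y_i,M_i\rangle,\qquad M_i=T\sum_{j\ne i}(\Delta_j-A_j/m),\qquad \|M_i\|\le CN.\tag{7}$$
This gives the first two bounds in (6). Since $\operatorname{tr}\Delta_i=0$,
$$T\langle\Sigma_i,\Sigma_j\rangle-\frac T{m^2}\operatorname{tr}(P_iP_j)=-\frac Tm\big(\langle\Delta_i,A_j\rangle+\langle\Delta_j,A_i\rangle\big)+T\langle\Delta_i,\Delta_j\rangle=O(q_i+q_j).\tag{8}$$
Summing gives the third.

The bound in (H1) follows by expanding $h_{ij}$ and using Lemma 2(i). The limit follows from Lindeberg's theorem and the law of large numbers.

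For a unit vector $a$,
$$T(a'v_i)^2\le2(a'\xi_i)^2+T\mathbf 1\{\|\xi_i\|^2<T/2\}.$$
So (H2) follows from (H1), Lemma 1 and (3).

Finally, Lemma 2(i) and duality give $\|E[f(\xi_i)\tilde Y_i]\|\le C\sqrt q\,\|f\|_2$, which implies (H3). ∎

Let $W^*$ be the sum of mutually independent copies of the summands of $W$. By (H1), we may couple it with $S_N^*$ so that
$$E(W^*-S_N^*)^2\le CN^2(Tq)^2=o(N^2).\tag{9}$$
Orthogonality and (H1) also give $\operatorname{Var}W^*=\operatorname{Var}W\ge cN^2$. Hence $\operatorname{Var}S_N\sim\operatorname{Var}W^*$.

#### 5.1.3. Intermezzo 2: factorization of the characteristic function

For $b>0$ put
$$\mathcal L(b)=b^{-2}\sum_iEg_i^2+\sum_{i<j}E\psi(h_{ij}/b).$$

**Lemma 4.** *If $b=b_N$ satisfies $\mathcal L(b)=O(1)$, then $b\ge cN$ and, for each real $s$,*
$$Ee^{\mathrm isW/b}-Ee^{\mathrm isW^*/b}\to0 .$$

*Proof.* By (H1), $P(|h_{ij}|>1)\ge c$. Thus $N^2\psi(1/b)=O(1)$, and $b\ge cN$. Define
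$$\lambda_j(y)=\sum_{i\ne j}E\psi(h_{ij}(\xi_i,y)/b),\qquad \ell_j=E\lambda_j(\xi_j)+b^{-2}Eg_j^2,$$
$$\delta=Tq+N\sup_{i\ne j,\ y}E\psi(h_{ij}(\xi_i,y)/b).$$
We have $N\psi(h/b)\le C|h|\min(|h|/b,1)$. So (H2) and (3) give
$$\delta\to0,\qquad \lambda_j\le\delta,\qquad \sum_j\ell_j=O(1).\tag{10}$$

Fix $j$, and let $y,y'$ denote independent copies of $\xi_j$. For $i<j$ put
$$w_0(y)=e^{\mathrm isg_j(y)/b},\qquad w_i(x,y)=e^{\mathrm ish_{ij}(x,y)/b},$$
$$\bar w_i(y)=E_{\xi_i}w_i(\xi_i,y),\qquad z_i=w_i-\bar w_i .$$
Set
$$f_j=E_y\Big[w_0(y)\prod_{1\le i<j}w_i(\xi_i,y)\Big],\qquad \phi_j=Ew_0\prod_{1\le i<j}E\bar w_i .$$
Exposing the units in order and telescoping gives
$$|Ee^{\mathrm isW/b}-Ee^{\mathrm isW^*/b}|\le\sum_jE|f_j-\phi_j|.\tag{11}$$

Both $|e^{\mathrm ix}-1-\mathrm ix|$ and $|e^{\mathrm ix}-1|^2$ are at most $C\psi(x)$. Since the kernels have mean zero in each variable,
$$\sum_i|\bar w_i(y)-1|+\sum_iE_{\xi_i}|z_i(\xi_i,y)|^2\le C\lambda_j(y).\tag{12}$$
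By Schur's test, the kernel $w_i-1-\mathrm ish_{ij}/b$ has operator norm at most $C\delta/N$. By (H3), so does $h_{ij}/b$. Centring in one variable is a contraction, and therefore
$$\|z_i\|_{\rm op}\le C\delta/N.\tag{13}$$

*Step 1: the variance of $f_j$.* Expanding the product gives the orthogonal decomposition
$$f_j=\sum_{J\subset\{1,\dots,j-1\}}E_y\Big[\alpha_J(y)\prod_{i\in J}z_i(\xi_i,y)\Big],\qquad \alpha_J=w_0\prod_{1\le i<j,\ i\notin J}\bar w_i.$$
Here $|\alpha_J|\le1$. Let $K_i(y,y')=E_{\xi_i}z_i(\xi_i,y)\overline{z_i(\xi_i,y')}$. The term indexed by $J$ has squared $L^2$ norm at most $E\prod_{i\in J}|K_i|$.

By (12), $\sum_i|K_i|\le C\delta$. The terms with $|J|\ge2$ therefore contribute at most
$$CE\Big(\sum_i|K_i|\Big)^2\le CN\sum_i\|z_i\|_{\rm op}^2E|z_i|^2\le C\delta^2\ell_j/N.$$

For $J=\{i\}$, split $\alpha_J=(\alpha_J-1)+1$. By (12), $E|\alpha_J-1|^2\le C\ell_j$. So by (13), the first part has squared norm at most $C\delta^2\ell_j/N^2$. The second part is $E_yw_i(\xi_i,y)$ minus its mean. Its squared norm is at most
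$$E|E_yw_i-1|^2\le C(\delta/N)E\psi(h_{ij}/b).$$
Summing over $i$, we obtain $\operatorname{Var}f_j\le C\delta\ell_j/N$.

*Step 2: the mean of $f_j$.* For numbers $a_i,a_i'$ in the unit disc, telescoping twice gives
$$\Big|\prod_ia_i-\prod_ia_i'-\sum_i(a_i-a_i')\prod_{k\ne i}a_k'\Big|\le\sum_{i<k}|a_i-a_i'|\,|a_k-a_k'| .$$
Apply this to $w_0,\bar w_1,\dots,\bar w_{j-1}$ and their means. Put $D=\sum_{i\ge1}|\bar w_i-E\bar w_i|$. By (10) and (12), $ED^2\le C\delta\ell_j$. Hence
$$|Ef_j-\phi_j|\le E\big[(|w_0-Ew_0|+D)D\big]\le C\sqrt\delta\,\ell_j .$$

The two steps bound (11) by $C\sqrt\delta\sum_j(\sqrt{\ell_j/N}+\ell_j)$. This is $O(\sqrt\delta)$ by Cauchy–Schwarz. ∎

**Lemma 5.** *Let $V_k\ge-C_0$ be independent and centred, with $\sum_kE\psi(V_k)\le C_0$. Then, with constants depending on $C_0$,*
$$Ee^{-2\sum V_k}\le C,\qquad \log Ee^{-\sum V_k}\asymp\sum_kE\psi(V_k).$$

*Proof.* Use independence and $e^{-x}-1+x\asymp\psi(x)$ for $x\ge-2C_0$. ∎

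#### 5.1.4. Finale: proof of Theorem 1

If $\mathcal L(b_N)=O(1)$, the assertion follows from Lemma 3, (9) and Lemma 4. It remains to show that
$$\text{convergence of either sequence in Theorem 1 forces }\mathcal L(b_N)=O(1).\tag{14}$$

Suppose $\mathcal L(b_N)\to\infty$ along a subsequence. By continuity, choose $b_N'$ with $\mathcal L(b_N')=1$. Since $\mathcal L(b)\le\max(1,b'/b)^2\mathcal L(b')$, we have $b_N'/b_N\to\infty$. The convergent sequence thus tends to zero on the scale $b_N'$. By the case already proved, $W^*/b_N'\to0$ in probability.

We have $b_N'\ge cN$, $|g_i|\le CN$ and $h_{ij}\ge-C$. So Lemma 5 applies to the summands of $W^*/b_N'$. Its first bound gives $Ee^{-W^*/b_N'}\to1$, while its second gives $\log Ee^{-W^*/b_N'}\ge c$. This contradiction proves (14). ∎

### 5.2. The proofs of Theorems 2 and 3

We use the following classical criterion [8, §26].

**(K)** Let $V_{Nk}$ be independent within rows, with $\max_kP(|V_{Nk}|>\varepsilon)\to0$ for all $\varepsilon>0$. If $\sum_kV_{Nk}$ converges to a normal or degenerate law, then $\sum_kP(|V_{Nk}|>\varepsilon)\to0$ for all $\varepsilon>0$.

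By (6) and (H2), the summands of $W^*/b$ satisfy the first assumption whenever $b\ge cN$.

#### 5.2.1. Prelude: the tail conditions

Let $h$ be $h_{ij}$ for an independently and uniformly chosen pair $i<j$. By (H1), $h\Rightarrow Z^2-1$.

**Lemma 6.** *The sequence $\psi_N(h)$ is UI if and only if $\Lambda_N\to0$. Under (A0), $Eh^2\le C(1+T^3q^2)$.*

*Proof.* For the chosen pair put $k_t=Tv_{it}^2v_{jt}^2$ and $k=\sum_tk_t$. Then
$$X_{ij}-k=T\sum_{s\ne t}v_{is}v_{js}v_{it}v_{jt}.$$
Its square is UI, by (3) and Lemma 1 applied to $y_t=\xi_{it}\xi_{jt}$. Since $\psi_N(x+y)\le4\psi_N(x)+4\psi_N(y)$, the sequence $\psi_N(h)$ is UI exactly when $\psi_N(k)$ is.

The law of large numbers gives $k\to1$ in probability. By (4),
$$c\Lambda_N\le TE\psi_N(k_1)\le C\Lambda_N+o(1).$$

We have $\psi_N(k)\le\sum_t\psi_N(k_t)+\sum_{s\ne t}k_sk_t$. Also $Ev_{is}^2v_{it}^2\le1/(T(T-1))$ for $s\neq t$. Therefore
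$$E\psi_N(k)\le TE\psi_N(k_1)+\frac T{T-1}.$$
If $\Lambda_N\to0$, then $\psi_N(k)\ge0$ tends to 1 in probability and its mean is at most $1+o(1)$. Hence it is UI. The same inequality with $T$ in place of $N$ gives the bound on $Eh^2$, because $k\le T$.

Conversely, $\psi_N$ is superadditive on $[0,\infty)$. So for fixed $K$,
$$TE\psi_N(k_1)\le E[\psi_N(k);k>K]+E[Tk_1\min(k_1,K)].$$
The last term tends to zero because $Tk_1$ is UI, by (3) and (4). If $\psi_N(k)$ is UI, letting $K\to\infty$ gives $\Lambda_N\to0$. ∎

For $p\ge1$, define the *two-group design* by
$$\mathbf x_i=(e_1,e_3,\dots,e_{p+1})\ \text{ for }i\le N/2,\qquad \mathbf x_i=(e_2,e_3,\dots,e_{p+1})\ \text{ for }i>N/2.$$

**Lemma 7.** *Assume (A0). In the two-group design, for $i\le N/2$,*
$$Eg_i^2\ge cN^2q,\qquad P(|g_i|>N/10)\ge\tfrac12P(\xi^2>T).$$

*Proof.* The vector $u_i$ is the self-normalization of $m$ of the errors. By (7),
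$$g_i=-\frac Tm\lceil N/2\rceil\Big(u_{i2}^2-\frac1m\Big)+T\Big\langle Y_i,\sum_{j\ne i}\Delta_j\Big\rangle.$$
By Lemma 2, the last term is bounded by $CNTq=o(N)$ and has second moment $o(N^2q)$.

As in (4), $Eu_{i2}^4\ge cq$ and $P(u_{i2}^2\ge1/3)\ge\frac12P(\xi^2>T)$. Fatou's lemma gives $\liminf m^2Eu_{i2}^4\ge E\xi^4>1$. Hence $\operatorname{Var}(u_{i2}^2)\ge cEu_{i2}^4$, and both claims follow. ∎

Put $U(x)=E[\xi^4;\xi^2\le x]$. Condition (a) of Theorem 3 is equivalent to slow variation of $U$ [5, XVII.5]. It implies $E|\xi|^3<\infty$ and $T^3q^2\to0$.

**Lemma 8.** *Assume (A0) and (a). Let $f=u_i'Mu_i$, where $M$ is symmetric and $\|M\|\le1$. For each $\varepsilon>0$, uniformly in $M$ and the design,*
$$P(|f-Ef|>2\varepsilon)=o(1)\operatorname{Var}f .$$

*Proof.* Write $P=P_i$. We may replace $M$ by $\Pi_i(M)$, after which $|Ef|\le Cq=o(1/T)$. It then suffices to bound $P(|f|>\varepsilon)$, and we may assume $\varepsilon\le\|M\|\le1$.

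Put
$$y_t^2=P_{tt}\xi_{it}^2,\qquad D=\sum_ty_t^2,\qquad d_t=M_{tt}/P_{tt},\qquad x_t=T/P_{tt}\ge T.$$
Indices with $P_{tt}=0$ play no role and are omitted. Since $M=PMP$, we have $|d_t|\le1$. At most $2p$ indices have $P_{tt}<1/2$. Hence $J=\{t:|d_t|>\varepsilon/2\}$ has at most $2p+16/\varepsilon^2$ elements.

*Step 1: an upper bound for the probability.* We have $f=Q/R$, where
$$Q=\xi_i'M\xi_i=Q^o+\sum_td_ty_t^2,\qquad R=\xi_i'P\xi_i=R^o+D.$$
Here $Q^o$ and $R^o$ are the off-diagonal forms of $M$ and $-A_i$. By Lemma 1 and (3), outside an event of probability $o(T^{-2})$,
$$D\ge T/5,\qquad |Q^o|\le\varepsilon T/40,\qquad |R^o|\le\varepsilon T/40.$$
In that case $|f|>\varepsilon$ implies $|\sum_td_ty_t^2|>3\varepsilon D/4$, and so $\sum_{t\in J}y_t^2>\varepsilon T/20$. By (a),
$$P(|f|>\varepsilon)\le o(T^{-2})+\sum_{t\in J}P(\xi^2>cx_t)=o\Big(T^{-2}+\sum_{t\in J}x_t^{-2}U(x_t)\Big).\tag{15}$$

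*Step 2: a lower bound for the variance.* Treating the indices with $P_{tt}<1/2$ by the triangle inequality gives $R\le CD$. Therefore $f^2\ge cT^{-2}Q^2e^{-D/T}$.

Tilt the law of $\xi_i$ by $e^{-D/T}$. The normalizing constant is at least $e^{-1}$, by Jensen's inequality. The coordinates remain independent. The law of coordinate $t$ dominates $e^{-1}$ times the original law restricted to $\{\xi^2\le x_t\}$. Hoeffding's decomposition of $Q$ under the tilted law now yields
$$Ef^2\ge cT^{-2}\Big(\sum_{s\ne t}M_{st}^2+\sum_tM_{tt}^2\,\ell(x_t)\Big),$$
where
$$\ell(x)=\inf_{a,b}E[(\xi^2+a\xi+b)^2;\xi^2\le x].$$

For large $x$ we have $\ell(x)\ge c$, because the law of $\xi$ is continuous. We also have $\ell(x)\ge U(x)-C$, because $E|\xi|^3<\infty$ bounds the projection of $\xi^2$ onto $1$ and $\xi$. Thus $\ell(x)\ge cU(x)$, and
$$Ef^2\ge c\Big(T^{-2}+\sum_{t\in J}x_t^{-2}U(x_t)\Big).$$
Since $(Ef)^2=o(T^{-2})$, comparison with (15) completes the proof. ∎

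#### 5.2.2. Finale: proofs of the theorems and their corollaries

**Proof of Theorem 2.** (i) Put $B_N=ES_N-\mu_N$. Suppose the three conditions hold. By Lemma 6 and $h\Rightarrow Z^2-1$,
$$\binom N2E\big(e^{\mathrm ish/N}-1-\mathrm ish/N\big)\to-\frac{s^2}4E(Z^2-1)^2=-\frac{s^2}2.$$
By (H2), $Ee^{\mathrm ish_{ij}/N}\to1$ uniformly. Taking logarithms gives $\sum h_{ij}^*/N\Rightarrow N(0,1)$. The sum $\sum g_i^*/N$ is negligible, so Theorem 1 and (9) give (1).

Now assume (1). We first show $B_N=o(N)$, arguing along subsequences.

If $N\le T$, then (6) gives $|B_N|/N\le CTq\to0$.

If $N>T$, every summand of $W^*$ is bounded by $CN$. Put $s_N^2=\operatorname{Var}W^*\ge cN^2$. Then $W^*/s_N$ has bounded fourth moments. Along a further subsequence it converges to a law with mean 0 and variance 1. By Theorem 1, so does $(S_N-ES_N)/s_N$. Convergence of types and (1) give $B_N/N\to0$.

It follows that $W^*/N\Rightarrow N(0,1)$, and (14) gives $\mathcal L(N)=O(1)$. By Lemma 5, $\log Ee^{-W^*/N}\to1/2$. With $\vartheta(x)=e^{-x}-1+x$, this says
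$$\sum_i\log Ee^{-g_i/N}+(1+o(1))\binom N2E\vartheta(h/N)\to\frac12 .$$
The first sum is comparable to $N^{-2}\sum_iEg_i^2$. The nonnegative variables $N^2\vartheta(h/N)$ converge in law to $(Z^2-1)^2/2$, which has mean 1. By Fatou's lemma, the second term has lower limit at least $1/2$.

Hence the first sum tends to zero, and the means of $N^2\vartheta(h/N)$ tend to 1. These variables are therefore UI. They are comparable to $\psi_N(h)$, so Lemma 6 gives $\Lambda_N\to0$.

(ii) Statement (1) follows from (i) and (6). By (3), $\Gamma_N\to0$ also implies $N=o(T^2)$.

The proof of Theorem 2 in [6] shows that $\nu_{ij}^2=2+O(1/T)$ uniformly. Hence
$$Q_N=\frac{1+o(1)}N\sum_{i<j}(1+\omega_{ij})\Big(T\hat\rho_{ij}^2-\frac T{m^2}\operatorname{tr}(P_iP_j)\Big),$$
with non-random $|\omega_{ij}|\le C/T$.

Consider the part of the sum weighted by $\omega_{ij}$. By (8), its mean is $O(N\Gamma_N/T)$. By Lemma 2, its linear and degenerate components have variances $O(N^2\Gamma_N/T^2)$ and $O(N^2q)$. It is thus $o_P(N)$.

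(iii) Sufficiency is (ii). For necessity, apply (i) to the two-group design, where $\sum_iEg_i^2\ge cN^3q$ by Lemma 7. ∎

**Proof of Corollary 1.** If $E\xi^4<\infty$, then $q=O(T^{-2})$. If $E|\xi|^\alpha<\infty$ with $\alpha<4$, dominated convergence gives $q=o(T^{-\alpha/2})$. Since $\Lambda_N\le T^3q^2$ and $\Gamma_N=Nq$, the last two rows follow.

For $2<\alpha<3$, we have $\psi_N(x)\le N^{2-\alpha/2}|x|^{\alpha/2}$. Dominated convergence then gives $\Lambda_N=o(N^{2-\alpha/2}T^{1-\alpha/2})$. In the stated range $\Gamma_N=O(Tq)\to0$, so the first row follows.

For sharpness, take $P(|\xi|>x)\asymp x^{-\alpha'}$ with $\alpha'$ slightly larger than $\alpha$. Then $\Gamma_N\ge cNT^{-\alpha'/2}$. For $N\le T$,
$$\Lambda_N\ge TN^2P(\xi^2\ge\sqrt{NT})^2\ge cN^{2-\alpha'/2}T^{1-\alpha'/2}.$$
Now apply Theorem 2(iii). The last assertion follows from $\Gamma_N\ge cN/T^2$. ∎

**Proof of Theorem 3.** Assume (a). Then $T^3q^2\to0$. Lemma 6, with $T$ in place of $N$, shows that $h^2$ is UI. Hence
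$$\operatorname{Var}S_N\sim s_N^2=\operatorname{Var}W^*\sim N^2+\sum_iEg_i^2,\tag{16}$$
and the $h_{ij}^*$ satisfy Lindeberg's condition on the scale $s_N$. By (7) and Lemma 8,
$$\sum_iE[g_i^2;|g_i|>\varepsilon s_N]\le CN^2\sum_iP(|g_i|>\varepsilon N/2)=o(1)\sum_iEg_i^2 .$$
So $W^*/s_N\Rightarrow N(0,1)$, and Theorem 1 gives (b). Clearly (b) implies (c).

Suppose (a) fails. Since $q=T^{-2}U(T)+P(\xi^2>T)$, there are integers $T\to\infty$ with $P(\xi^2>T)\ge cq$. Use the two-group design. By (6) and Lemma 6,
$$\operatorname{Var}W^*\le CN^2(1+Nq+T^3q^2).$$
After passing to a subsequence, one of two cases holds.

*Case 1: $T^3q^2$ is bounded.* Take $N=b=\lceil1/q\rceil$. Then $\operatorname{Var}W^*=O(b^2)$. Lemma 7 gives $\sum_iP(|g_i|>b/10)\ge c$.

*Case 2: $T^3q^2\to\infty$.* Take $N=\lceil1/(q\sqrt T)\rceil$ and $b=T$. Then $N\to\infty$, $N=o(T)$ and $\operatorname{Var}W^*=O(b^2)$. For each $t$, consider the event that, for $i=1,2$,
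$$\xi_{it}^2>T,\qquad \max_{s\ne t}\xi_{is}^2\le T,\qquad \sum_{s\ne t}\xi_{is}^2\le2T,$$
and that $|\sum_{s\ne t}\xi_{1s}\xi_{2s}|\le T/6$. These $T$ events are disjoint, and each has probability $(1-o(1))P(\xi^2>T)^2$. On each of them $|v_1'v_2|\ge1/3-1/6$. Hence
$$\sum_{i<j}P(h_{ij}>b/40)\ge cN^2Tq^2\ge c.$$

In both cases $W^*/b$ is tight. By (K), none of its subsequential limits is normal or degenerate. Theorem 1 and convergence of types then contradict (c). ∎

**Proof of Corollary 2.** For normal errors, $u_i$ is uniform on the unit sphere of the range of $P_i$. So $\Sigma_i=P_i/m$ and $ES_N=\mu_N$. The usual formula for a quadratic form on the sphere is
$$\operatorname{Var}(u_i'Mu_i)=\frac{2\|\Pi_i(M)\|^2}{m(m+2)}.$$
Since $\Pi_i(P_i)=0$, (16) gives $\operatorname{Var}S_N\sim\tau_N^2$. Apply Theorem 3. ∎

### 5.3. The proof of Theorem 4

Condition (2) implies $E|\xi|^r<\infty$ for all $r<2+4\gamma$. Fix such an $r>\max(2,4\gamma)$. Rosenthal's inequality gives $E\|A_k\xi_i\|^r\le C$ for all $i,k$. With $a_i=v_i'A_iv_i$,
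$$\hat\rho_{ij}\sqrt{(1-a_i)(1-a_j)}=v_i'v_j-v_i'A_iv_j-v_i'A_jv_j+v_i'A_iA_jv_j .$$

By (3), with probability tending to one, $\|\xi_i\|^2\ge T/2$ for all $i$. On that event each of the last three terms is at most $2T^{-1}\|A\xi_i\|\,\|A'\xi_j\|$, for suitable $A,A'\in\{A_i,A_j\}$. The two factors are independent.

By Markov's inequality and a union bound, the probability that one of these terms exceeds $\varepsilon(T\log N)^{-1/2}$ for some pair is at most
$$CN^2(\log N/T)^{r/2}+o(1)\to0.$$
In the same way, $\max_ia_i=o_P(1/\log N)$. With $\tilde L_N=\max_{i<j}|v_i'v_j|$, it follows that
$$L_N=\big(1+o_P(1/\log N)\big)\tilde L_N+o_P\big((T\log N)^{-1/2}\big).$$
Thus $TL_N^2-T\tilde L_N^2\to0$ in probability as soon as either maximum is $O_P(\sqrt{\log N/T})$.

Apply this first to the intercept design, for which the assertion is [16, Theorem 1.2]. That gives the limit for $\tilde L_N$. Then apply it to the given design. ∎

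### 5.4. The proof of Theorem 5

#### 5.4.1. Prelude: a covariance inequality for maxima

A superscript $(i)$ means that $\xi_i$ has been replaced by an independent copy.

**Lemma 9.** *Let $\xi_1,\dots,\xi_N$ be independent. Let $L$ be a maximum over $i<j$ of functions of $(\xi_i,\xi_j)$, and let $V$ be any real function of all the variables. If $f$ is 1-Lipschitz and $|f|\le1$, then for every Borel set $B$ and every $\varepsilon>0$,*
$$|\operatorname{Cov}(f(V),\mathbf 1\{L\in B\})|\le4\varepsilon+2\sum_iP(|V-V^{(i)}|>\varepsilon).$$

*Proof.* If $L>L^{(i)}$, then $i$ belongs to every maximizing pair. This happens for at most two indices. By exchangeability of $L$ and $L^{(i)}$,
$$\sum_iP(L\ne L^{(i)})\le4 .$$

Let $\mathcal F_i=\sigma(\xi_1,\dots,\xi_i)$. The martingale differences of $f(V)$ and $\mathbf 1\{L\in B\}$ are
$$d_i=E[f(V)-f(V^{(i)})\mid\mathcal F_i],\qquad d_i'=E[\mathbf 1\{L\in B\}-\mathbf 1\{L^{(i)}\in B\}\mid\mathcal F_i].$$
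They satisfy
$$|d_i|\le\varepsilon+2P(|V-V^{(i)}|>\varepsilon\mid\mathcal F_i),\qquad |d_i'|\le1,\qquad \sum_iE|d_i'|\le4.$$
The covariance equals $\sum_iEd_id_i'$, which gives the bound. ∎

#### 5.4.2. Finale: proofs of Theorem 5 and Corollary 3

**Proof of Theorem 5.** Write $b=b_N$. By (14), $\mathcal L(b)=O(1)$, so (10) holds. By Theorem 1 and (K), for each $\varepsilon>0$,
$$\sum_iP(|g_i|>\varepsilon b)+\sum_{i<j}P(|h_{ij}|>\varepsilon b)\to0.\tag{17}$$

Let $H_j=\sum_{i\ne j}h_{ij}/b$. Given $\xi_j$, its summands are independent and centred. Truncate them at a level $\kappa\in(0,1)$. The truncated sum has conditional mean at most $\delta/\kappa$ in absolute value. Its conditional fourth central moment is at most $C(\lambda_j^2+\kappa^2\lambda_j)$. For large $N$, therefore,
$$\sum_jP(|H_j|>\varepsilon)\le2\sum_{i<j}P(|h_{ij}|>\kappa b)+C\varepsilon^{-4}(\delta+\kappa^2)\sum_jE\lambda_j .$$
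Let $N\to\infty$ and then $\kappa\to0$. By (10) and (17), the left side tends to zero.

Now $(W-W^{(j)})/b$ is the difference of two variables with the law of $g_j/b+H_j$. Hence
$$\sum_jP(|W-W^{(j)}|>\varepsilon b)\to0 .$$
Lemma 9 shows that, for each bounded Lipschitz $f$,
$$\sup_B|\operatorname{Cov}(f(W/b),\mathbf 1\{L_N\in B\})|\to0.$$
By Lemma 3 we may replace $W$ by $S_N-ES_N$. Approximating $\mathbf 1_{(-\infty,x]}$ from above and below proves the assertion for fixed $x$. Monotonicity in $x$ and continuity of $\Phi$ make it uniform. ∎

**Proof of Corollary 3.** Under (2), apply Corollary 1 with $\alpha=4$ if $1/2<\gamma<2$, and with $\alpha=2+3\gamma$ if $\gamma\le1/2$. This gives (1). By Theorems 4 and 5, the two $p$-values in $C_N$ converge jointly to independent uniform variables.

For normal errors, use Corollary 2 and Theorem 5 together with [6, Theorem 5]. The latter gives the limit $F$ for every design when the errors are i.i.d. continuous and subgaussian and $\log N=o(T^{1/3})$. ∎
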